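\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

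\begin{center}
\large\textbf{THE LARGE POPULATION LIMIT OF THE INFORMATION RATE IN STOCHASTIC REACTION NETWORKS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the stationary mutual information rate between the trajectories of two groups of species in a stochastic reaction network, as the population scale $N$ grows. The network may be nonlinear and may contain feedback loops and unobserved species. When all species are abundant and a detectability condition holds, the rate converges to an average of Kalman--Bucy covariances attached to the reaction fluxes. At a stable equilibrium, this proves the reaction-based correction of the linear noise formula proposed by Moor, Tjalma, Reinhardt, ten Wolde and Zechner. The theorem also applies to oscillating and chaotic networks. When some species remain rare, the rate is at most of order $\log N$. Under a non degeneracy condition it equals $(\kappa+o(1))\log N$, where $\kappa$ counts the jumps of the limiting piecewise deterministic Markov process with weights $1$, $1/2$ or $0$.
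\end{abstract}

\section{Introduction}

Cells often encode signals in the time course of a concentration. The standard measure of how well a biochemical network transmits such a signal is the mutual information per unit time between the trajectory of an input species and that of an output species; see the review \cite{TW25}.

For the usual Markov jump model, this rate is expressed through nonlinear filters \cite{LS01,DZ19}. It can be estimated by Monte Carlo methods \cite{MZ23,RTW23}, but it has been computed exactly only for particular small systems \cite{SGK20,GEK24}. Applications therefore rely on the formula of Tostevin and ten Wolde \cite{TW09}, in which the network is replaced by its linear noise approximation.

In view of Kurtz's central limit theorem \cite{Kur71}, this formula was expected to become exact for large populations. Moor and Zechner \cite{MZ23}, and Reinhardt, Tka\v cik and ten Wolde \cite{RTW23}, observed that it does not; a related loss of information appears in \cite{HS16}. For the network
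\begin{equation}\label{motif}
\emptyset\xrightarrow{k_1}C_1,\qquad C_1\xrightarrow{k_2}\emptyset,\qquad C_1\xrightarrow{k_3}C_1+C_2,\qquad C_2\xrightarrow{k_4}\emptyset,
\end{equation}
the linear noise formula gives $\frac{k_2}2(\sqrt{1+k_3/k_2}-1)$. Simulations agree instead with
\begin{equation}\label{MZ}
\frac{k_2}2\Big(\sqrt{1+2k_3/k_2}-1\Big),
\end{equation}
a value obtained in \cite{MZ23} by approximating the filtering equation.

The closest earlier work is that of Moor, Tjalma, Reinhardt, ten Wolde and Zechner \cite{MTR25}. They explain that a discrete trajectory distinguishes births from deaths, whereas its Gaussian limit does not, and they propose a Gaussian model which keeps the reactions apart. They compute the information rate of this model at a steady state. Its agreement with the rate of the jump process is supported by simulations of linear networks; see also \cite{RTM25}, where the range of validity of Gaussian approximations is described as an open question.

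To our knowledge no limit theorem is available, even for \eqref{motif}. There are two obstacles. Mutual information is only lower semicontinuous, so a central limit theorem cannot exclude that still more information is hidden at small scales. Moreover, time goes to infinity before the population size does, and no single linearization describes an oscillating or chaotic network for all times.

Gene networks raise a further question, because promoters are present in a few copies however large the other populations are. The limit is then a piecewise deterministic Markov process (PDMP) \cite{Dav93,CDMR12,DN20}, and no Gaussian description applies. We know of no general prediction for the information rate in this regime.

We treat both regimes. When all species are abundant, Theorem \ref{thmA} gives the limit of the stationary rate. Besides positivity of the limiting concentrations, it requires a detectability condition. This condition is automatic in the absence of positive Lyapunov exponents, and it holds on any chaotic attractor whose linearization is observable. At a stable equilibrium we obtain a spectral formula, and in particular \eqref{MZ}.

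When rare species are present, Theorem \ref{thmB} shows that the rate grows like $\kappa\log N$ with an explicit $\kappa$. For instance, a promoter shares $\log N$ nats per switch with its transcript. It shares $\frac12\log N$ nats per switch with every later species of a linear cascade, however far down. The two weights reflect the classical estimation rates $N^{-1}$ and $N^{-1/2}$ for a change point and for a regular parameter \cite{Kut98}; compare with \cite{CB90} for the second one.

The two limits are exchanged by revealing a rounded value of the state at regular times and bounding the entropy of what is revealed. This refines the conditioning used by Birch \cite{Bir62} for functions of Markov chains, and it requires no stability property of the nonlinear filter.

Section \ref{s2} presents the model, the basic estimates and the limiting quantities. The case of abundant species is treated in section \ref{s3}, and the case of two scales in section \ref{s4}. Both use a reduction to a finite time horizon, which is proved in section \ref{s5}.

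\section{Setting and asymptotics}\label{s2}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\Rightarrow$ for weak convergence. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $D$. The law of $V$ is $P_V$, and its conditional law given $U$ is $P_{V|U}$.

The population scale is an integer $N\ge3$. Constants $C$ may depend on the network, on the time horizon $T$ and on a moment exponent $p$, but not on $N$. Constants $C_0$ do not depend on $T$ either.

\subsection{Relative entropy and counting processes}

We use the chain rule, convexity, the data processing inequality, and the joint lower semicontinuity of $D$ for weak convergence on a Polish space \cite{DE97}. We also use the following identities and their conditional versions:
\begin{align}
\E\, D(P_{V|U}\|Q)&=I(U;V)+D(P_V\|Q),\label{id1}\\
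D(P_{U,V}\|Q_1\otimes Q_2)&=I(U;V)+D(P_U\|Q_1)+D(P_V\|Q_2).\label{id2}
\end{align}

Let $P,P'$ be the laws on $[0,T]$ of two non exploding multivariate counting processes. Let $\Lambda_r,\Lambda'_r$ be their intensities, viewed as predictable functions of the path $(Y_r)$, and suppose that $\Lambda_r'>0$ wherever $\Lambda_r>0$. Then $P\ll P'$ and \cite{Jac75,LS01}
\begin{align}
\log\frac{dP}{dP'}&=\sum_r\int_0^T\Big(\log\frac{\Lambda_r}{\Lambda_r'}\,dY_r-(\Lambda_r-\Lambda_r')\,dt\Big),\label{gir}\\
D(P\|P')&=\E_P\int_0^T\sum_r\ell(\Lambda_r,\Lambda'_r)\,dt,\label{KL}
\end{align}
where $\ell(a,b)=a\log(a/b)-a+b\le(a-b)^2/b$ and $\ell(0,0)=0$.

\subsection{Partially observed networks with two population scales}

There are $d$ abundant species, with copy numbers $X\in\N^d$ and concentrations $x=X/N$. The rare species are described by an element $\theta$ of a finite set $K$. The state is $z=(x,\theta)$.

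A \emph{reaction} $r\in\fR$ has a reactant vector $\nu_r\in\N^d$. It changes $X$ into $X+\gamma_r$, where $\nu_r+\gamma_r\in\N^d$. Its rate and its macroscopic flux are
\[
\Lambda_r(z)=Nk_r(x,\theta)\prod_{i=1}^d\prod_{l=0}^{\nu_{ri}-1}\Big(x_i-\frac lN\Big),\qquad \lambda_r(x,\theta)=k_r(x,\theta)\,x^{\nu_r}.
\]
A \emph{switch} $e\in\fS$ changes $\theta$ from $e^-$ to $e^+$ and leaves $X$ unchanged. Its rate is $\Lambda_e(z)=q_e(x)\1_{\theta=e^-}$. The sets $\fR$ and $\fS$ are finite. We write $z_t=(x_t,\theta_t)$ for the resulting Markov process, $\P_z$ for its law when it starts from $z$, and $F=\sum_r\lambda_r\gamma_r$.

The following assumption is in force throughout.

\begin{assumption}\label{ass}
(i) Each $k_r(\cdot,\theta)$ either vanishes identically, or is smooth and positive on $\R^d_+$, with $k_r$ and $\nabla\log k_r$ bounded. Each $q_e$ is continuous, non negative and of polynomial growth.

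(ii) There is $w\in(0,\infty)^d$ such that $\lambda_r(x,\theta)\le C(1+|x|)$ whenever $w\cdot\gamma_r>0$.

(iii) For each $N$ a stationary law $\pi^N$ is given. There are $a,b>0$, independent of $N$, such that $N^{-1}\sum_r\Lambda_r(z)\,w\cdot\gamma_r\le a-b\,w\cdot x$ on the support of $\pi^N$.
\end{assumption}

Mass action kinetics of any order satisfies (i), and so do Michaelis--Menten rates. Conditions (ii) and (iii) say that a total mass is conserved or dissipated.

A \emph{channel} is a non empty subset of $\fR$, in which case it is called fast, or of $\fS$. An \emph{observer} $O$ is a family of disjoint channels. Let $Y_r(t)$ count the occurrences of a reaction or switch $r$ up to time $t$. A channel in subscript denotes a sum, as in $Y_c=\sum_{r\in c}Y_r$ and $\lambda_c=\sum_{r\in c}\lambda_r$. The observer sees $Y^O=(Y_c)_{c\in O}$. The family of all counting processes is denoted by $Y$.

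We fix two observers $A$ and $B$ having no reaction or switch in common, and we write $AB$ for their union. Our object is the information rate of the stationary process,
\begin{equation}\label{rate}
\cI^N=\lim_{t\to\infty}\frac1t\,I\big(Y^A_{[0,t]};Y^B_{[0,t]}\big).
\end{equation}
The limit exists by Theorem \ref{thmblock} below.

To observe a group of species, one gathers in a channel all the events having the same non zero effect on this group. The trajectory of the group is then equivalent to its initial value together with $Y^O$. Initial values change the mutual information by at most $2H(\pi^N)<\infty$. Hence \eqref{rate} is the rate studied in the works quoted above. Disjointness cannot be dispensed with, since common jump times have probability zero under the product of the marginals and so make the mutual information infinite.

\subsection{Comparison with the hybrid dynamics}

Fix $T>0$. A \emph{switching path} $\tau$ consists of a sequence $\mathbf e=(e_1,\dots,e_J)$, with $e_1^-=\theta_0$ and $e_{j+1}^-=e_j^+$, and of times $\mathbf t=(t_1<\dots<t_J)$ in $(0,T)$. It determines $\theta_t$. We write $\int d\tau$ for summation over sequences and integration over times, so that $\int C^Jd\tau<\infty$ for every $C$.

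As in \cite{DN20}, we compare the abundant species with the solution of the deterministic equation driven by the true switching path:
\[
\dot v_t=F(v_t,\theta_t),\qquad v_0=x.
\]
This solution stays in $\R^d_+$. By Assumption \ref{ass} (ii) it is bounded on $[0,T]$, uniformly in $\tau$. We set
\[
\bar\Lambda_r(t)=1+N\lambda_r(v_t,\theta_t),
\]
and we write $v^\tau$, $\theta^\tau$, $\bar\Lambda^\tau$ when the path has to be specified. Let $\P^\tau_x$ be the law of the reaction counts when $\theta$ is forced to follow $\tau$.

\begin{lemma}\label{tails}
(i) There is $R>1$ such that $\int_{|x|>R-1}(N+|x|)^p\,d\pi^N\to0$ for every $p$. Each $\pi^N$ has finite moments, and $H(\pi^N)\le d\log N+C_0$.

(ii) Under $\P_z$ and $\P_x^\tau$ there is no explosion, and $\|\sup_{t\le T}|x_t|\,\|_p\le C(1+|x|)$. There is $R'$ such that, for $|x|\le R$, the event $\cG=\{\sup_{t\le T}|x_t|\le R'\}$ has probability at least $1-\ee^{-N/C}$.
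\end{lemma}

\begin{proof}
(ii) Let $n_0=\lceil N(1+|x|)\rceil$. After $n$ reactions increasing $w\cdot X$, we have $|X|\le C(n_0+n)$, and the total rate of such reactions is at most $C(n_0+n)$. So $n_0+n$ is dominated by a Yule process started from $n_0$. At time $T$ this process is a sum of $n_0$ independent geometric variables. The moment bound follows, and the bound on $\cG$ is Cram\'er's inequality.

(i) Let $\Phi=\exp(\varepsilon w\cdot X)$ and $\delta=\varepsilon\max_r|w\cdot\gamma_r|$. For $|s|\le\delta\le1/2$ we have $\ee^s-1\le(1-\delta)s+2\delta s^+$. Hence, for small $\varepsilon$, the generator satisfies
\[
\mathcal A^N\Phi\le\varepsilon N\Phi\,\big(C_0-\tfrac b4\,w\cdot x\big)\le-\Phi+\ee^{C_0N}
\]
on the support of $\pi^N$. There, Dynkin's formula and Fatou's lemma give $\E_z\Phi(z_t)\le\ee^{-t}\Phi(z)+\ee^{C_0N}$. Apply stationarity to $\Phi\wedge n$, let $t\to\infty$ and then $n\to\infty$. This yields $\int\Phi\,d\pi^N\le\ee^{C_0N}$, whence the tail and moment bounds. Finally $H(X_i)\le1+\log(1+\E X_i)$.
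\end{proof}

In particular $(\pi^N)$ is tight. \emph{From now on, $N\to\infty$ along a sequence for which $\pi^N\Rightarrow m$.} We say that a sequence of functions $f_N$ of the state is \emph{tame} if $|f_N(z)|\le C(N+|x|)^p$ for some $p$, and $|f_N(z)|\le C$ for $|x|\le R$.

\begin{lemma}\label{average}
Let $(f_N)$ be tame and $f\in L^1(m)$. Suppose that, for $m$-almost every $z$, $\limsup f_N(z_N)\le f(z)$ whenever $z_N\to z$. Then $\limsup\int f_N\,d\pi^N\le\int f\,dm$. The analogous statement holds for lower limits.
\end{lemma}

\begin{proof}
The region $|x|>R$ is negligible by Lemma \ref{tails}. On its complement, use Skorohod's representation theorem and Fatou's lemma.
\end{proof}

When $|x|\le R$, the rates and the counts on $[0,T]$ have all their moments bounded by powers of $N$, and $J$ has bounded moments. By the Cauchy--Schwarz inequality, such variables contribute $o(1)$ on $\cG^c$, and on any event whose probability is $O(N^{-p})$ for all $p$. We use this without further comment.

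The last part of the next lemma is needed because $\pi^N$ charges states where some concentrations are small.

\begin{lemma}\label{fluct}
Let $\zeta_t=X_t-Nv_t$. The following bounds hold under $\P^\tau_x$, uniformly in $|x|\le R$, $\tau$ and $t\le T$.

(i) $\|\sup_{t\le T}|\zeta_t|\,\|_p\le C\sqrt N$.

(ii) $\Lambda_r(z_t)-\bar\Lambda_r(t)=\nabla\lambda_r(v_t,\theta_t)\cdot\zeta_t+\rho_r(t)$, with $\|\sup_{t\le T}|\rho_r(t)|\,\|_p\le C$.

(iii) $x_i\le Cv_{t,i}$, \ $\E\zeta_{t,i}^2\le C(1+Nv_{t,i})$ \ and \ $\E(\Lambda_r(z_t)-\bar\Lambda_r(t))^2\le C\bar\Lambda_r(t)$.
\end{lemma}

\begin{proof}
Let $\tilde Y_r$ be the compensated counts. Then
\begin{equation}\label{zeta}
\zeta_t=\sum_r\gamma_r\Big(\tilde Y_r(t)+\int_0^t(\Lambda_r-\bar\Lambda_r+1)\,ds\Big).
\end{equation}
On $\cG$ we have $|\Lambda_r-\bar\Lambda_r|\le C(1+|\zeta|)$, and $\tilde Y_r$ is a compensated unit Poisson process run for a time at most $CN$. Doob's inequality and Gronwall's lemma give (i). On $\cG$, Taylor's formula gives $|\rho_r|\le C(1+|\zeta|^2/N)$, whence (ii).

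Put $u_i=1+Nv_i$. If $\gamma_{ri}<0$, then $\nu_{ri}\ge1$ and $\lambda_r\le Cv_i$. Thus $\dot v_i\ge\sum_{\gamma_{ri}>0}\lambda_r-Cv_i$. It follows that $v_{s,i}\le Cv_{t,i}$ for $s\le t$, and that
\begin{equation}\label{turn}
\int_0^t\bar\Lambda_r\,ds\le Cu_i(t)\qquad\text{whenever }\gamma_{ri}\ne0.
\end{equation}
Next, $|\partial_i\lambda_r|\le C$ and $v_i|\partial_i\lambda_r|\le C\lambda_r$, so that $|\partial_i\lambda_r|^2u_i\le C\bar\Lambda_r$. With $\psi(t)=\max_i\E\zeta_{t,i}^2/u_i(t)$, part (ii) gives
\[
\|\Lambda_r-\bar\Lambda_r\|_2^2\le C(1+\psi)\bar\Lambda_r.
\]
Let $a_r(t)=\int_0^t\|\Lambda_r-\bar\Lambda_r\|_2\,ds$. If $\gamma_{ri}\neq0$, then \eqref{turn} and the Cauchy--Schwarz inequality yield
\[
a_r(t)^2\le Cu_i(t)\int_0^t(1+\psi)\,ds,\qquad \E\tilde Y_r(t)^2\le Cu_i(t)+a_r(t).
\]
By \eqref{zeta}, $\psi(t)\le C+C\int_0^t\psi\,ds$. Hence $\psi\le C$, which proves (iii).
\end{proof}

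The density \eqref{gir} is a product over reactions and switches. Therefore, for every non negative functional $\Xi$,
\begin{equation}\label{disint}
\E_z\Xi=\int\E^\tau_x[\Xi L_\tau]\,d\tau,\qquad L_\tau=\prod_{j=1}^Jq_{e_j}(x_{t_j})\,\exp\Big(-\int_0^T\sum_e\Lambda_e(z_t)\,dt\Big).
\end{equation}
In particular $\tau$ has the density $\mathsf p^N(\tau)=\E^\tau_xL_\tau$, and
\begin{equation}\label{transfer}
\E_z[\Xi\1_\cG]\le\int C^J\,\E^\tau_x[\Xi]\,d\tau.
\end{equation}
The limiting PDMP follows the vector field $F(\cdot,\theta)$ and switches at the rates $q_e$. The density $\mathsf p(\tau)$ of its switching path is $L_\tau$ with $v_t$ in place of $x_t$. We need the following form of the convergence theorem of \cite{CDMR12}.

\begin{lemma}\label{pdmp}
If $z_N\to z$ with $|x|<R$, the law of $\tau$ under $\P_{z_N}$ converges in total variation to its law for the PDMP started from $z$. The measure $m$ is invariant for the PDMP.
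\end{lemma}

\begin{proof}
Lemma \ref{fluct} (i) and Fatou's lemma give $\liminf\mathsf p^N\ge\mathsf p$. Both are probability densities, so $\mathsf p^N\to\mathsf p$ in $L^1$. By \eqref{transfer}, $x_t-v_t\to0$ in probability under $\P_{z_N}$, so $z_t$ converges in law to the PDMP at time $t$. Invariance follows from Lemma \ref{average} applied to $f_N(z)=\E_z\varphi(z_t)$, with $\varphi$ bounded and continuous.
\end{proof}

\subsection{The information at the limit}

\subsubsection{One population scale}\label{one}

Suppose that $K$ is a single point, that $\fS$ is empty and that all $k_r$ are positive. Let $\phi_t$ be the flow of $F$, let $x\in(0,\infty)^d$ and $v_t=\phi_t(x)$. The following quantities are evaluated at $v_t$:
\[
h_r=\nabla\lambda_r,\qquad g_r=\lambda_r\gamma_r,\qquad M=\sum_r\gamma_rh_r^\top,\qquad\Gamma=\sum_r\lambda_r\gamma_r\gamma_r^\top .
\]
The fluctuations of the reaction counts are described by the Gaussian system
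\begin{equation}\label{gauss}
dW_r=h_r\cdot\xi\,dt+\sqrt{\lambda_r}\,d\beta_r,\qquad\xi=\sum_r\gamma_rW_r,\qquad W(0)=0,
\end{equation}
where the $\beta_r$ are independent Brownian motions. The process $\xi$ is the usual linear noise approximation. It takes its values in the span $\cV$ of the $\gamma_r$.

Following the proposal of \cite{MTR25}, we let $O$ observe $W^O=(W_c)_{c\in O}$, rather than coordinates of $\xi$. By the Kalman--Bucy theorem with correlated noises \cite[Theorem 10.3]{LS01}, the conditional covariance $\Sigma^O_t(x)$ of $\xi_t$ given $W^O_{[0,t]}$ solves
\begin{equation}\label{ric}
\dot\Sigma=M\Sigma+\Sigma M^\top+\Gamma-\sum_{c\in O}\frac{(\Sigma h_c+g_c)(\Sigma h_c+g_c)^\top}{\lambda_c},\qquad\Sigma_0=0.
\end{equation}
We define
\begin{equation}\label{iota}
\iota_t(x)=\frac12\sum_{c\in A}\frac{h_c^\top(\Sigma^A_t-\Sigma^{AB}_t)h_c}{\lambda_c}+\frac12\sum_{c\in B}\frac{h_c^\top(\Sigma^B_t-\Sigma^{AB}_t)h_c}{\lambda_c}.
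\end{equation}

The support of $m$ is compact and forward invariant. When it is contained in $(0,\infty)^d$, we say that the network is \emph{detectable} by $O$ if the filtering error does not grow exponentially:
\begin{equation}\label{detect}
\lim_{T\to\infty}\frac1T\int\log\big(1+\tr\Sigma^O_T(x)\big)\,m(dx)=0.
\end{equation}

\begin{proposition}\label{propdet}
Each of the following conditions implies \eqref{detect}.

(i) For $m$-almost every $x$, $\limsup_{t\to\infty}t^{-1}\log\|\nabla\phi_t(x)\|\le0$.

(ii) For every $x\in\operatorname{supp}m$ and $y\in\cV\setminus\{0\}$, there are $c\in O$ and $t\ge0$ such that $h_c(\phi_t(x))\cdot\nabla\phi_t(x)y\ne0$.
\end{proposition}

\begin{proof}
(i) We have $\tr\Sigma_T^O\le\E|\xi_T|^2\le C_0T\sup_{s\le T}\|\nabla\phi_{T-s}(v_s)\|^2$. For a fixed integer $n$ and all $s\le T$,
\[
\log^+\|\nabla\phi_{T-s}(v_s)\|\le C_0n+\sum_{0\le k<T/n}\log^+\|\nabla\phi_n(v_{kn})\|.
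\]
By invariance, the upper limit in \eqref{detect} is at most $\frac2n\int\log^+\|\nabla\phi_n\|\,dm$. This tends to $0$ as $n\to\infty$, by bounded convergence.

(ii) By compactness there is $t_0$ such that the quadratic form
\[
y\mapsto\sum_{c\in O}\int_0^{t_0}\big(h_c\cdot\nabla\phi_t(x)y\big)^2dt
\]
is positive definite on $\cV$, uniformly in $x\in\operatorname{supp}m$. Let $s=T-t_0$. For $t\in[s,T]$, the variance of $\xi_t-\nabla\phi_{t-s}(v_s)\xi_s$ is at most $C_0$. The observed vector $\sum_{c}\int_s^T\nabla\phi_{t-s}(v_s)^\top h_c\,dW_c$ thus equals the matrix of the above form at $v_s$, applied to $\xi_s$, up to an error of variance at most $C_0$. So $\xi_s$, and then $\xi_T$, can be estimated with mean square error at most $C_0$.
\end{proof}

Condition (i) holds when $m$ is carried by stable equilibria and stable periodic orbits. Condition (ii) puts no restriction on the Lyapunov exponents.

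\subsubsection{Two population scales}

Heuristically, an observer who counts about $N$ events per unit time locates a discontinuity of a flux within a time $N^{-1}$. It measures a continuous deformation of a flux with precision $N^{-1/2}$. This motivates the following weights. For an observer $O$ and a switch $e$, the number $\alpha_O(e)$ is given by the first rule which applies.
\begin{itemize}
\item $\alpha_O(e)=\infty$ if $e$ belongs to a channel of $O$.
\item $\alpha_O(e)=1$ if $\lambda_c(\cdot,e^-)\not\equiv\lambda_c(\cdot,e^+)$ for some fast channel $c\in O$.
\item $\alpha_O(e)=0$ if, for every initial state, horizon and switching path, moving an occurrence of $e$ between the adjacent switches changes none of the fluxes $t\mapsto\lambda_c(v_t,\theta_t)$ of the fast channels of $O$.
\item $\alpha_O(e)=1/2$ otherwise.
\end{itemize}
Since $A$ and $B$ are disjoint, $\alpha=\min(\alpha_A,\alpha_B)$ takes its values in $\{0,1/2,1\}$. We set
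\begin{equation}\label{kappa}
\kappa=\sum_{e\in\fS}\alpha(e)\int q_e(x)\,m(dx,e^-).
\end{equation}
Let $\cL_\theta=F(\cdot,\theta)\cdot\nabla$. The next condition says that a switch which affects the observed fluxes starts to do so at once. It is used only for the lower bound.

\begin{assumption}\label{nondeg}
For $O\in\{A,B\}$, $e\in\fS$ and $q_e(x)m(dx,e^-)$-almost every $x$:

(i) if $\alpha_O(e)=1$, then $\lambda_c(x,e^-)\ne\lambda_c(x,e^+)$ for some fast $c\in O$;

(ii) if $\alpha_O(e)=1/2$, then $(\cL_{e^-}-\cL_{e^+})\cL_{e^+}^n\lambda_c(\cdot,e^+)(x)\neq0$ for some fast $c\in O$ and some $n\ge0$.
\end{assumption}

\subsubsection{The order of the limits}

From now on $Y$ and $Y^O$ denote paths on $[0,T]$. Let $I^N_T(z)$ be the mutual information of $Y^A$ and $Y^B$ under $\P_z$. Let $\Pi$ be the law under which all the components of $Y$ are independent unit Poisson processes. By \eqref{id2} and \eqref{KL},
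\begin{equation}\label{poly}
0\le I^N_T(z)\le D(\P_z\|\Pi)\le C(N+|x|)^p
\end{equation}
for some $p$, where $\P_z$ is viewed as the law of $Y$.

Let $\sigma$ be a map from the state space to itself, and $S_t=\sigma(z_t)$. For the stationary process, put
\begin{equation}\label{eps}
\varepsilon^N_T(\sigma)=I(z_0;Y\,|\,S_0)+H(S_T\,|\,S_0,Y)+\max_{O\in\{A,B\}}H(S_T\,|\,z_0,Y^O).
\end{equation}
When $\sigma$ is the identity, the first two terms vanish and $\varepsilon^N_T(\sigma)\le H(\pi^N)$.

\begin{theorem}\label{thmblock}
The limit \eqref{rate} exists and is finite. For every $T>0$ and every $\sigma$,
\[
\Big|\cI^N-\frac1T\int I^N_T\,d\pi^N\Big|\le\frac{2\,\varepsilon^N_T(\sigma)}T .
\]
\end{theorem}

This is proved in section \ref{s5}.

\section{A Gaussian limit for abundant species}\label{s3}

Our first main result concerns the setting of section \ref{one}.

\begin{theorem}\label{thmA}
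Suppose that $\operatorname{supp}m\subset(0,\infty)^d$ and that the network is detectable by $A$ and by $B$. Then
\[
\lim_{N\to\infty}\cI^N=\lim_{T\to\infty}\frac1T\int_0^T\!\!\int\iota_t(x)\,m(dx)\,dt .
\]
Both limits exist and are finite.
\end{theorem}

\begin{corollary}\label{coreq}
Suppose that $m$ is the Dirac mass at a point of $(0,\infty)^d$ at which the eigenvalues of $M|_\cV$ have negative real parts. For real $\omega$, define
\[
\mathsf S^O(\omega)=\sum_r\lambda_r\,\mathsf a_r\mathsf a_r^*,\qquad\mathsf a_r=\Big(\1_{r\in c}+h_c^\top(\ii\omega-M|_\cV)^{-1}\gamma_r\Big)_{c\in O}.
\]
Then
\begin{equation}\label{spec}
\lim_{N\to\infty}\cI^N=\lim_{t\to\infty}\iota_t=\frac1{4\pi}\int_\R\log\frac{\det\mathsf S^A(\omega)\,\det\mathsf S^B(\omega)}{\det\mathsf S^{AB}(\omega)}\,d\omega .
\end{equation}
For the network \eqref{motif}, the information rate between $C_1$ and $C_2$ converges to \eqref{MZ}.
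\end{corollary}

Thus the formula of \cite{TW09} becomes exact once the spectra of the concentrations are replaced by those of the channel fluxes. By Lemma \ref{pdmp}, $m$ is a Dirac mass as soon as the equilibrium is globally attracting.

We first pass to the limit for a fixed horizon and a known initial state. We then choose $\sigma$ so that $\limsup_N\varepsilon^N_T(\sigma)=o(T)$.

\subsection{Convergence on a finite horizon}

\begin{proposition}\label{finite}
The sequence $(I^N_T)_N$ is tame. If $x_N\to x\in(0,\infty)^d$ with $|x|<R$, then $I^N_T(x_N)\to\int_0^T\iota_t(x)\,dt$.
\end{proposition}

\begin{proof}
Let $W^N_r(t)=N^{-1/2}\big(Y_r(t)-\int_0^t\bar\Lambda_r\,ds\big)$, where $\bar\Lambda_r$ is computed from the initial point of the jump process. Let $\sP_N$ be the law of $W^N$. Let $\sQ_N$ be its law when the $Y_r$ are independent Poisson processes with intensities $\bar\Lambda_r$. A superscript $O$ denotes the marginal seen by $O$. Since $\sQ_N^{AB}=\sQ^A_N\otimes\sQ_N^B$, identity \eqref{id2} gives
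\begin{equation}\label{three}
I^N_T=D(\sP_N^{AB}\|\sQ_N^{AB})-D(\sP_N^A\|\sQ_N^A)-D(\sP_N^B\|\sQ_N^B).
\end{equation}
By \eqref{KL} and Lemma \ref{fluct} (iii), $D(\sP_N\|\sQ_N)\le C$ for all initial points of norm at most $R$. Together with \eqref{poly}, this proves tameness.

Now let $x_N\to x$. Let $\sP$ be the law of the solution of \eqref{gauss}, and $\sQ$ the law of $(\int\sqrt{\lambda_r}\,d\beta_r)_r$. Clearly $\sQ_N\Rightarrow\sQ$ in the Skorohod space. By Lemma \ref{fluct} (ii),
\[
W_r^N(t)=N^{-1/2}\tilde Y_r(t)+\int_0^th_r\cdot\sum_{r'}\gamma_{r'}W^N_{r'}\,ds+o(1),
\]
uniformly in $t$ and in probability. The martingale central limit theorem \cite[Theorem 7.1.4]{EK86} and the continuity of the solution map of this linear equation give $\sP_N\Rightarrow\sP$.

We have $\ell(a,b)\sim(a-b)^2/2b$ as $a/b\to1$, and Lemma \ref{fluct} provides uniform integrability. Hence, by \eqref{KL} and Girsanov's theorem,
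\begin{equation}\label{full}
D(\sP_N\|\sQ_N)\longrightarrow\frac12\,\E\int_0^T\sum_r\frac{(h_r\cdot\xi)^2}{\lambda_r}\,dt=D(\sP\|\sQ)<\infty.
\end{equation}

We show that this convergence passes to the marginals. Let $\tilde\sP_N$ be the law whose observed marginal is $\sP^O_N$, and whose conditional law given the observation is that of $\sQ_N$. Define $\tilde\sP$ from $\sP$ and $\sQ$ in the same way. The chain rule gives
\begin{equation}\label{chain}
D(\sP_N\|\sQ_N)=D(\sP^O_N\|\sQ^O_N)+D(\sP_N\|\tilde\sP_N),
\end{equation}
and the same identity holds at the limit.

We claim that $\tilde\sP_N\Rightarrow\tilde\sP$. Under $\tilde\sP_N$, the unobserved reactions are independent Poisson processes. Each jump of $Y_c$ is attributed independently to a reaction $r\in c$, with probability $\varpi^N_r=\bar\Lambda_r/\bar\Lambda_c$. Put
\[
V^N_r=W_r^N-\int\varpi_r^N\,dW^N_c\quad\text{if }r\in c\in O,\qquad V_r^N=W_r^N\quad\text{otherwise}.
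\]
Given $Y^O$, the process $V^N$ has centered independent increments and jumps of size $O(N^{-1/2})$. For $r,r'\in c$, its conditional covariance is $N^{-1}\int(\varpi^N_r\1_{r=r'}-\varpi^N_r\varpi^N_{r'})\,dY_c$. Moreover $Y_c/N\to\int\lambda_c\,dt$ in probability, and $\varpi^N_r\to\varpi_r=\lambda_r/\lambda_c$ in $C^1$.

By the same central limit theorem, the conditional law of $V^N$ converges in probability to a non random Gaussian law. This is the law under $\sQ$ of the process $V$ defined by the same formulas from $W$ and $\varpi$. Under $\sQ$, the processes $V$ and $W^O$ are uncorrelated, hence independent. The limit of $(W^{N,O},V^N)$ under $\tilde\sP_N$ is therefore $(W^O,V)$ under $\tilde\sP$. After an integration by parts, $W^N$ is recovered continuously from this pair, and the claim follows.

By lower semicontinuity, the lower limit of each term on the right of \eqref{chain} is at least its Gaussian counterpart. By \eqref{full}, their sum converges to the sum of these counterparts. Hence each term converges.

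It remains to compute the limit. Let $\hat\xi_t=\E[\xi_t\,|\,W^O_{[0,t]}]$. In its own filtration, $W_c$ has drift $h_c\cdot\hat\xi$, and \cite[Chapter 7]{LS01}
\[
D(\sP^O\|\sQ^O)=\frac12\int_0^T\sum_{c\in O}\frac{\E(h_c\cdot\hat\xi_t)^2}{\lambda_c}\,dt=\frac12\int_0^T\sum_{c\in O}\frac{h_c^\top(\Cov\xi_t-\Sigma^O_t)h_c}{\lambda_c}\,dt.
\]
In \eqref{three} the terms containing $\Cov\xi_t$ cancel, which leaves \eqref{iota}.
\end{proof}

\subsection{Rounding the state}

Let $T\ge1$ and $\eta=T^{-1/2}$. In terms of copy numbers, we define $\sigma(X)_i$ as the largest integer $n$ such that $\lfloor\sqrt n/\eta\rfloor=\lfloor\sqrt{X_i}/\eta\rfloor$. The integer vector $\Delta=\sigma(X_0)-X_0$ satisfies $0\le\Delta_i<2\eta\sqrt{X_{0,i}}+\eta^2$, and so
\begin{equation}\label{Delta}
0\le\Delta_i\le3\eta\sqrt{X_{0,i}}.
\end{equation}

\begin{proposition}\label{round}
If $\operatorname{supp}m\subset(0,\infty)^d$, then
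\[
\limsup_{N\to\infty}\varepsilon^N_T(\sigma)\le C_0\Big(1+\log T+\max_{O\in\{A,B\}}\int\log(1+\tr\Sigma_T^O)\,dm\Big).
\]
\end{proposition}

\begin{proof}
We bound each term of \eqref{eps} by $\int f_N\,d\pi^N$ with $(f_N)$ tame, and we apply Lemma \ref{average}. We begin with three observations.

First, let $\chi_t=\sum_iX_{0,i}/(1+X_{t,i})$, and let $u=1+Nv_{t,i}$. Distinguishing whether $1+X_{t,i}\ge u/2$ or not, we get $u/(1+X_{t,i})\le2+4\zeta_{t,i}^2/u$. By Lemma \ref{fluct} (iii),
\begin{equation}\label{chi}
\E_x\chi_t\le C\qquad\text{for }|x|\le R.
\end{equation}

Second, fix a compact neighbourhood $\mathcal K\subset(0,\infty)^d$ of $\operatorname{supp}m$. If $x_N\to x\in\operatorname{supp}m$, then by Lemma \ref{fluct} (i) the process stays in $\mathcal K$ up to time $T$, except with probability $O(N^{-p})$ for every $p$. In that case $\chi_t\le C_0$.

Third, let $\hat X\in\R^d_+$ be measurable with respect to a $\sigma$-field $\mathcal F$. We have $\sum_{n\in\mathbb Z}(1+|n|)^{-2}<3$. Gibbs' inequality, applied to $\lfloor\sqrt{X_{T,i}}/\eta\rfloor-\lfloor\hat X_i^{1/2}/\eta\rfloor$, therefore gives
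\begin{equation}\label{ent}
H(S_T|\mathcal F)\le d\log3+2\sum_i\E\log\Big(2+\frac{|X_{T,i}^{1/2}-\hat X_i^{1/2}|}\eta\Big).
\end{equation}

\emph{The first term.} By \eqref{id1}, $I(z_0;Y|S_0)\le\int f_N\,d\pi^N$, where
\[
f_N(z)=D(\P_z\|\P_{\sigma(z)})=\E_z\int_0^T\sum_r\ell\big(\Lambda_r(X_t),\Lambda_r(X_t+\Delta)\big)\,dt.
\]
Falling factorials are non decreasing, so $\Lambda_r(X)\le\ee^{C|\Delta|/N}\Lambda_r(X+\Delta)$. This justifies the use of \eqref{KL} and gives a polynomial bound on $f_N$.

Suppose that $X/N$ and $\Delta/N$ lie in a bounded set and that $\Lambda_r(X+\Delta)>0$. Then $\Lambda_r(X+\Delta)$ is at most $CN$, and at most $C(X_i+\Delta_i)$ when $\nu_{ri}\ge1$. Comparing the factors one by one, we also have
\[
\Big|1-\frac{\Lambda_r(X)}{\Lambda_r(X+\Delta)}\Big|\le C\frac{|\Delta|}N+C\sum_{i:\,\nu_{ri}\ge1}\frac{\Delta_i}{X_i+\Delta_i}.
\]
As $\ell(a,b)\le b(1-a/b)^2$, it follows that
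\[
\ell\big(\Lambda_r(X),\Lambda_r(X+\Delta)\big)\le C\sum_i\frac{\Delta_i^2}{1+X_i},
\]
where $C$ depends only on the network and on the bounded set. By \eqref{Delta}, the integrand of $f_N$ is at most $C\eta^2\chi_t$ on $\cG$. So $(f_N)$ is tame, by \eqref{chi}. While the process stays in $\mathcal K$, the integrand is at most $C_0\eta^2$. Thus $\limsup f_N(x_N)\le C_0\eta^2T=C_0$.

\emph{The second term.} The vector $\hat X=S_0+\sum_r\gamma_rY_r(T)=X_T+\Delta$ is determined by $(S_0,Y)$. By \eqref{Delta},
\[
|\hat X_i^{1/2}-X_{T,i}^{1/2}|\le\frac{\Delta_i}{\sqrt{1+X_{T,i}}}\le3\eta\sqrt{\chi_T}.
\]
By \eqref{ent} we may take $f_N(z)=d\log3+2d\,\E_z\log(2+3\sqrt{\chi_T})$. This sequence is tame, and $\limsup f_N(x_N)\le C_0$.

\emph{The third term.} Let $f_N(z)$ be the entropy of $S_T$ given $Y^O$ under $\P_z$. The choice $\hat X=0$ in \eqref{ent} gives a polynomial bound. For $|x|\le R$, choose $\hat X=Nv_T$. Then $|X_{T,i}^{1/2}-\hat X_i^{1/2}|\le1+|\zeta_{T,i}|/\sqrt{1+Nv_{T,i}}$, so $(f_N)$ is tame by Lemma \ref{fluct} (iii).

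Let $x_N\to x\in\operatorname{supp}m$. Choose a bounded continuous function $\Psi$ of finitely many values of $W^O$ such that
\[
\E|\xi_T-\Psi(W^O)|^2\le1+\tr\Sigma^O_T(x),
\]
and take $\hat X=N\phi_T(x_N)+\sqrt N\,\Psi(W^{N,O})$. For large $N$ its coordinates exceed $N/C_0$. Hence
\[
|X_{T,i}^{1/2}-\hat X_i^{1/2}|\le C_0\,|N^{-1/2}\zeta_T-\Psi(W^{N,O})|.
\]
The second moment of the last norm converges to $\E|\xi_T-\Psi(W^O)|^2$, by $\sP_N\Rightarrow\sP$ and Lemma \ref{fluct} (i). Jensen's inequality in \eqref{ent} now gives
\[
\limsup f_N(x_N)\le C_0\big(1+\log T+\log(1+\tr\Sigma_T^O(x))\big).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\bar\iota_T=T^{-1}\int_0^T\!\int\iota_t\,dm\,dt$. By Proposition \ref{finite} and Lemma \ref{average}, $T^{-1}\int I^N_Td\pi^N\to\bar\iota_T$. Theorem \ref{thmblock}, Proposition \ref{round} and \eqref{detect} then give
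\[
\lim_{T\to\infty}\ \limsup_{N\to\infty}\,|\cI^N-\bar\iota_T|=0.
\]
So $(\cI^N)$ is a Cauchy sequence, and $\bar\iota_T$ converges to its limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coreq}]
The range of $M$ is contained in $\cV$, so its remaining eigenvalues are $0$ and Proposition \ref{propdet} (i) applies. We now work in $\cV$, replacing each $h_r$ by its orthogonal projection.

Conditioning in addition on $W_{[0,s]}$ shows that $\Sigma^O_{t+s}\ge\Sigma^O_t$. Also $\Sigma^O_t\le\Cov\xi_t$ is bounded. Hence $\Sigma_t^O$ converges to a stationary solution $\Sigma$ of \eqref{ric}. This proves the first equality in \eqref{spec}.

The second one is the classical spectral factorization of the Kalman filter, which we check in our setting. Let $G_c=(\Sigma h_c+g_c)/\lambda_c$. Put $b_r=\gamma_r-G_c$ if $r\in c\in O$, and $b_r=\gamma_r$ otherwise. With $\tilde M=M-\sum_{c\in O}G_ch_c^\top=\sum_rb_rh_r^\top$, the stationary equation reads
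\[
\tilde M\Sigma+\Sigma\tilde M^\top+\sum_r\lambda_rb_rb_r^\top=0.
\]
Suppose that $y^*\tilde M=sy^*$ with $\operatorname{Re}s>0$. The equation forces $y^*b_r=0$ for all $r$. Then $y^*\tilde M=0$, so $y=0$. Thus no eigenvalue of $\tilde M$ has a positive real part.

Let $\mathsf H$ be the matrix with rows $h_c^\top$, $\mathsf G$ the matrix with columns $G_c$, $\mathsf R=\operatorname{diag}(\lambda_c)$ and $\mathsf Z=(\ii\omega-M)^{-1}$. The stationary equation also gives $\mathsf Z\Gamma\mathsf Z^*=\mathsf{ZGRG}^\top\mathsf Z^*+\Sigma\mathsf Z^*+\mathsf Z\Sigma$. Expanding the definition of $\mathsf S^O$, we find
\[
\mathsf S^O=(\mathrm{Id}+\mathsf{HZG})\,\mathsf R\,(\mathrm{Id}+\mathsf{HZG})^*,\qquad
\frac{\det\mathsf S^O}{\det\mathsf R}=\frac{|\det(\ii\omega-\tilde M)|^2}{|\det(\ii\omega-M)|^2}.
\]
In principal value, $\frac1{2\pi}\int\log\frac{|\ii\omega-s|^2}{|\ii\omega-s'|^2}\,d\omega=|\operatorname{Re}s|-|\operatorname{Re}s'|$. Therefore
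\[
\frac1{2\pi}\int_\R\log\frac{\det\mathsf S^O}{\det\mathsf R}\,d\omega=\tr M-\tr\tilde M=\sum_{c\in O}\frac{h_c^\top\Sigma h_c+h_c\cdot g_c}{\lambda_c}.
\]
We add these identities for $A$ and $B$ and subtract the one for $AB$. The terms $\det\mathsf R$ and $h_c\cdot g_c$ cancel, and \eqref{spec} follows.

The network \eqref{motif} satisfies Assumption \ref{ass} with $w=(1,k_2/2k_3)$. Its equilibrium is globally attracting and has $x_1=k_1/k_2$. The observer $A$ of $C_1$ knows $\xi_1$, and the observer $B$ of $C_2$ knows $\xi_2$. So $\Sigma^{AB}=0$, and only the production of $C_2$ contributes to \eqref{iota}. Write $\Sigma^B_{11}=x_1y$. The stationary equation is $k_3y^2+2k_2y-2k_2=0$, and $\iota=k_3y/2$ equals \eqref{MZ}.
\end{proof}

\section{A logarithmic law in the presence of rare species}\label{s4}

We return to the general model and state our second main result.

\begin{theorem}\label{thmB}
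Under Assumption \ref{ass} alone, $\cI^N=O(\log N)$. If $m$ gives full mass to $(0,\infty)^d\times K$, then $\limsup\cI^N/\log N\le\kappa$, with $\kappa$ defined in \eqref{kappa}. If Assumption \ref{nondeg} holds as well, then
\[
\lim_{N\to\infty}\frac{\cI^N}{\log N}=\kappa .
\]
\end{theorem}

No stability or detectability is required here. As an application, consider a promoter $\theta\in\{0,1\}$ which drives a cascade $C_1,\dots,C_d$. The species $C_1$ is produced with flux $a_1\theta$, and $C_i$ is produced catalytically with flux $a_ix_{i-1}$ for $i\ge2$. Each $C_i$ is degraded with flux $\mu_ix_i$. All the constants are positive. The two switching rates are arbitrary positive continuous functions of $x$ of polynomial growth, so feedback is allowed. We call the promoter $C_0$, and we let $\bar q_N$ be its stationary number of switches per unit time.

\begin{corollary}\label{corgene}
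The information rate between $C_0$ and $C_1$ is equivalent to $\bar q_N\log N$. For any other pair $0\le i<n\le d$, the information rate between $C_i$ and $C_n$ is equivalent to $\frac12\bar q_N\log N$.
\end{corollary}

\begin{remark}
For constant switching rates, the part of the spectrum of $C_n$ due to the promoter is of order $N^2(1+\omega^2)^{-n-1}$, and the rest is of order $N(1+\omega^2)^{-1}$. The formula of \cite{TW09} thus gives a rate of order $N^{1/(2n)}$ between $C_0$ and $C_n$. It is too small for \eqref{motif}, but here it is too large by a power of $N$.
\end{remark}

To prove the theorem, we round each switching time to the precision available to both observers. We then show that the entropy of the rounded path is the mutual information, up to $o(\log N)$.

\subsection{Rounding the switching times}

Fix $T$. Let $n_0=1$, $n_{1/2}=\lceil\sqrt N\rceil$ and $n_1=\lceil N\log N\rceil$. For $t\in(0,T)$, put $[t]_a=\lfloor n_at/T\rfloor$ if $a\in\{0,1/2,1\}$, and $[t]_\infty=t$. For a weight function $\alpha'$ on $\fS$, put
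\[
[\tau]_{\alpha'}=\big(e_j,[t_j]_{\alpha'(e_j)}\big)_{j\le J}.
\]
We work under $\P_z$ with $|x|\le R$. Since $\E J\le C$, we have $H(\mathbf e)\le C$. Also
\[
\E\log^+L_\tau\le\E\int_0^T\sum_e\Lambda_e\log^+q_e\,dt\le C.
\]
Jensen's inequality and \eqref{disint} give $\E\log^+\mathsf p^N(\tau)\le\E\log^+L_\tau$. Moreover $\E\log^-\mathsf p^N(\tau)\le\int d\tau$. Let $\mathsf U$ denote the uniform law on $[0,T]^J$. We obtain
\begin{gather}
\E\log\frac{L_\tau}{\mathsf p^N(\tau)}\le C,\label{Lp}\\
\E\,D(P_{\mathbf t|\mathbf e}\|\mathsf U)=\E\log\big(T^J\mathsf p^N(\tau)\big)+H(\mathbf e)\le C.\label{unif}
\end{gather}
For finite weights, the image of $\mathsf U$ under rounding is uniform on $\prod_jn_{\alpha'(e_j)}$ points. By \eqref{unif} and data processing,
\begin{equation}\label{HU}
H([\tau]_{\alpha'})=\E\sum_{j\le J}\log n_{\alpha'(e_j)}+O(1).
\end{equation}
Let $\kappa_T(z)$ be the expectation of $\sum_{j\le J}\alpha(e_j)$ for the PDMP started from $z$. Lemma \ref{pdmp} and the moment bounds on $J$ show that
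\begin{equation}\label{HUlim}
\frac{H([\tau]_\alpha)}{\log N}\longrightarrow\kappa_T(z)\quad\text{under }\P_{z_N},\text{ if }z_N\to z\text{ and }|x|<R.
\end{equation}
Since $m$ is invariant, $\int\kappa_T\,dm=\kappa T$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $|x|\le R$, and consider one of the following two cases.

(a) $\alpha'_O=\max(\alpha_O,1)$ for $O=A,B$.

(b) $\alpha'_O=\alpha_O$ for $O=A,B$, and $x$ belongs to a fixed compact subset of $(0,\infty)^d$.

\noindent Then $I^N_T(z)\le H([\tau]_{\alpha'})+C$, where $\alpha'=\min(\alpha'_A,\alpha'_B)$.
\end{proposition}

\begin{proof}
Let $U=[\tau]_{\alpha'}$ and $U_O=[\tau]_{\alpha'_O}$.

\emph{Step 1: the rounded paths.} Given $U$, the variable $U_O$ depends only on the times $t_j$ for which $\alpha'_O(e_j)>\alpha'(e_j)$. These two sets of indices are disjoint. So $U_A$ and $U_B$ would be conditionally independent if $\mathbf t$ had the law $\mathsf U$. By \eqref{id2}, the chain rule and \eqref{unif},
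\begin{equation}\label{IUU}
I(U_A;U_B)\le H(U)+I(U_A;U_B\,|\,U)\le H(U)+C.
\end{equation}

\emph{Step 2: the fluxes.} The ordered times compatible with $U_O$ form a bounded convex set. Let $\tau^O$ be the switching path given by its barycentre $\mathbf t^O$. It is a measurable function of $U_O$.

We call $t$ \emph{bad} if it is a switching time of $\tau$ or $\tau^O$, or if it lies between $t_j$ and $t^O_j$ for some $j$ with $\alpha_O'(e_j)=1$. Bad times have measure at most $JT/n_1$. We claim that at all other times, for every fast $c\in O$,
\begin{equation}\label{close}
\big|\bar\Lambda_c^{\tau^O}-\bar\Lambda^\tau_c\big|\le CJ\,\min\big(\bar\Lambda^{\tau^O}_c,\bar\Lambda^\tau_c\big)^{1/2}.
\end{equation}

To see this, move the switching times along the segment from $\mathbf t$ to $\mathbf t^O$. A switch $e$ which crosses $t$ has $\alpha_O(e)\le1/2$, so that $\lambda_c(\cdot,e^-)\equiv\lambda_c(\cdot,e^+)$. Thus $\lambda_c(v_t,\theta_t)$ is continuous and piecewise $C^1$ along the segment.

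For $t_j<t$, the derivative $\partial v_t/\partial t_j$ is the image of $F(v_{t_j},e_j^-)-F(v_{t_j},e_j^+)$ under the linearized flow. For $t_j>t$ it is zero. The partial derivatives of $\lambda_c(v_t,\theta_t)$ are therefore bounded by $C$, uniformly in the path. By definition, they vanish for switches of weight $0$.

In case (a), the variation of $\lambda_c(v_t,\theta_t)$ is thus at most $CJ/N$, and \eqref{close} follows from $\bar\Lambda_c\ge1$. In case (b), the variation is at most $CJ/\sqrt N$. In that case $v$ stays in a compact subset of $(0,\infty)^d$, by Lemma \ref{fluct} (iii). So $\lambda_c(v_t,\theta_t)$ is either $0$ or at least $1/C$. By continuity the same alternative holds along the whole segment, and \eqref{close} follows again.

\emph{Step 3: a reference law.} Let $Q^\tau$ be the law of independent Poisson processes with intensities
\[
\tilde\Lambda_r=\bar\Lambda_r^\tau\,\frac{\bar\Lambda_c^{\tau^O}}{\bar\Lambda^\tau_c}\quad\text{if }r\in c\in O,\ O\in\{A,B\},\qquad\tilde\Lambda_r=\bar\Lambda_r^\tau\quad\text{for the other }r\in\fR .
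\]
Under $Q^\tau$, the fast channels of $A$ and $B$ have a product law $Q^A\otimes Q^B$, in which $Q^O$ depends only on $U_O$.

We have $1/(CN)\le\tilde\Lambda_r\le CN$, so $\E^\tau_x\ell(\Lambda_r,\tilde\Lambda_r)\le CN\log N$ at all times. At times which are not bad, \eqref{close} gives $\bar\Lambda^\tau_r/\tilde\Lambda_r\le1+CJ$ and $(\bar\Lambda_r^\tau-\tilde\Lambda_r)^2/\tilde\Lambda_r\le CJ^2$. At these times,
\[
\ell(\Lambda_r,\tilde\Lambda_r)\le C(1+J)\frac{(\Lambda_r-\bar\Lambda^\tau_r)^2}{\bar\Lambda^\tau_r}+CJ^2 .
\]
By Lemma \ref{fluct} (iii) and the choice of $n_1$, we get $D(\P^\tau_x\|Q^\tau)\le C(1+J)^2$.

By \eqref{disint}, the conditional law of the reaction counts given $\tau$ is $(L_\tau/\mathsf p^N(\tau))\,\P^\tau_x$. We use \eqref{Lp}, \eqref{transfer} and the general inequality $\E_P\log^+(dP/dQ)\le D(P\|Q)+1$:
\begin{equation}\label{ref}
\E\,D\big(P_{(Y_r)_{r\in\fR}|\tau}\,\big\|\,Q^\tau\big)\le C+\E_z\log^+\frac{d\P^\tau_x}{dQ^\tau}\le C+C\int C^J(1+J)^2\,d\tau\le C.
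\end{equation}
Here $\cG^c$ is negligible because, by \eqref{gir}, the moments of $\log^+(d\P^\tau_x/dQ^\tau)$ are bounded by powers of $N$.

\emph{Step 4: the information.} Let $\hat Y^O$ be the fast part of $Y^O$. The other channels of $O$ are functions of $U_O$. Apply \eqref{id2} to the pairs $(U_O,\hat Y^O)$, with the reference laws $P_{U_O}Q^O$. The chain rule gives
\[
I^N_T(z)\le I(U_A;U_B)+\E\,D\big(P_{\hat Y^A,\hat Y^B|U_A,U_B}\,\big\|\,Q^A\otimes Q^B\big).
\]
By convexity and data processing, the last term is at most the left side of \eqref{ref}. We conclude with \eqref{IUU}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Under Assumption \ref{nondeg}, the following holds for $m$-almost every $z\in(0,\infty)^d\times K$. If $z_N\to z$, then under $\P_{z_N}$
\[
H\big([\tau]_\alpha\,\big|\,Y^O\big)=o(\log N),\qquad O=A,B.
\]
\end{proposition}

\begin{proof}
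For the stationary PDMP, the expected number of switches occurring at points where the conditions of Assumption \ref{nondeg} fail is zero. So for $m$-almost every $z$, almost every switching path of the PDMP started from $z$ has no such switch. We fix such a $z$, with $|x|<R$, and we call these paths \emph{regular}. We write $U=[\tau]_\alpha$ and
\[
\Theta_c^\tau(t)=\int_0^t\lambda_c(v^\tau_s,\theta^\tau_s)\,ds .
\]

\emph{Step 1: local identification.} Let $\tau^0$ be regular, and let $\mathcal J=\{j:\alpha_O(e_j)\in\{1/2,1\}\}$. We claim that there are $b>0$ and an open box $\mathcal B$ around $\tau^0$, made of paths with the same sequence $\mathbf e$, with the following property. Let the initial point be close enough to $x$. Let $\tau,\tau'\in\mathcal B$ have the same times for the switches of infinite weight. Then
\begin{equation}\label{lip}
\max_{c\in O\text{ fast}}\ \sup_{t\le T}|\Theta^\tau_c(t)-\Theta_c^{\tau'}(t)|\ge b\,|t_j-t'_j|\qquad\text{for all }j\in\mathcal J.
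\end{equation}
Moreover, for each $j$ with $\alpha_O(e_j)=1$ there is a fast $c\in O$ such that
\begin{equation}\label{jump}
\Big|\int_{t_j}^{t_j'}d\big(\Theta^\tau_c-\Theta_c^{\tau'}\big)\Big|\ge b\,|t_j-t'_j|.
\end{equation}

Inequality \eqref{jump} follows from Assumption \ref{nondeg} (i) by continuity. For \eqref{lip}, let $\phi^\theta$ be the flow of $F(\cdot,\theta)$. Put $e=e_j$, $y=v_{t_j}$ and $t_{J+1}=T$. For $t_j<t<t_{j+1}$,
\begin{equation}\label{deriv}
\frac{\partial\Theta_c^\tau(t)}{\partial t_j}=\lambda_c(y,e^-)-\lambda_c(y,e^+)+\int_0^{t-t_j}(\cL_{e^-}-\cL_{e^+})\big[\lambda_c(\phi_s^{e^+}(\cdot),e^+)\big](y)\,ds.
\end{equation}
The derivatives of the integrand at $s=0$ are the quantities in Assumption \ref{nondeg} (ii). Hence, for each $j\in\mathcal J$, there are $c_j\in O$ and $s_j\in(t^0_j,t^0_{j+1})$ for which \eqref{deriv} does not vanish at $\tau^0$.

Consider the vector $(\Theta^\tau_{c_j}(s_j))_{j\in\mathcal J}$. Near $(x,\tau^0)$ it is a $C^1$ function of the initial point and of the times. It does not depend on the times of weight $0$. Its Jacobian matrix with respect to $(t_j)_{j\in\mathcal J}$ is triangular, with non zero diagonal. This gives \eqref{lip} on a small enough box.

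\emph{Step 2: paths which fit the observation.} Fix $\delta\in(0,1/4)$, and compute $\Theta$ from the initial point $x_N$. We say that a path $\tau'$ \emph{fits} if it produces the observed counts in the switch channels of $O$, and if for all fast $c\in O$ and all $s<t\le T$,
\[
\big|Y_c(t)-Y_c(s)-N\big(\Theta_c^{\tau'}(t)-\Theta_c^{\tau'}(s)\big)\big|\le N^\delta\big(1+\sqrt{N(t-s)}\big).
\]

The true path fits with probability tending to one. Indeed, by Lemma \ref{fluct} and \eqref{transfer}, with such a probability we have $|\Lambda_c(z_t)-N\lambda_c(v_t,\theta_t)|\le N^{(1+\delta)/2}$ for all $t\le T$, and hence $\Lambda_c\le CN$. Furthermore $Y_c$ is a time change of a unit Poisson process $\mathcal P$. Bernstein's inequality and a union bound over integer endpoints show that, with probability tending to one,
\[
|\mathcal P(u')-\mathcal P(u)-(u'-u)|\le N^{\delta/2}\big(1+\sqrt{u'-u}\big)\qquad\text{for all }u<u'\le CN.
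\]

Suppose that two paths of the same box fit. By \eqref{lip}, $|t_j-t'_j|\le CN^{\delta-1/2}$ for $j\in\mathcal J$. If $\alpha_O(e_j)=1$, then \eqref{jump} gives
\[
bN|t_j-t'_j|\le2N^\delta\Big(1+\sqrt{N|t_j-t_j'|}\Big),
\]
so that $|t_j-t'_j|\le CN^{2\delta-1}$. The times of infinite weight coincide. Since $\alpha\le\alpha_O$, the fitting paths of one box produce at most $(CN^{2\delta}\log N)^J$ values of $U$.

\emph{Step 3: the entropy.} Let $\varepsilon>0$. Choose finitely many boxes whose union has probability at least $1-\varepsilon$ for the PDMP. Let $J_0$ be the largest number of switches in these boxes. Let $\mathcal E$ be the event that $\tau$ lies in their union and fits. By Lemma \ref{pdmp} and Step 2, $\limsup\P_{z_N}(\mathcal E^c)\le\varepsilon$.

On $\mathcal E$, the variable $U$ belongs to a list determined by $Y^O$, of size at most $N^{2\delta J_0+o(1)}$. In all cases it takes at most $n_1^J$ values once $\mathbf e$ is known. Therefore
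\[
H(U|Y^O)\le H(\mathbf e)+\log2+(2\delta J_0+o(1))\log N+\E[J\1_{\mathcal E^c}]\log n_1 .
\]
So $\limsup H(U|Y^O)/\log N\le2\delta J_0+C\sqrt\varepsilon$, where $C$ bounds $\|J\|_2$. We let $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmblock} with $\sigma$ equal to the identity, and by Lemma \ref{tails},
\begin{equation}\label{last}
\Big|\frac{\cI^N}{\log N}-\frac1T\int\frac{I^N_T}{\log N}\,d\pi^N\Big|\le\frac{2d+o(1)}T.
\end{equation}
Proposition \ref{upper} (a), \eqref{HU} and \eqref{poly} show that $(I^N_T/\log N)_N$ is tame. This proves the first assertion.

Suppose that $m$ gives full mass to $(0,\infty)^d\times K$. By Proposition \ref{upper} (b), \eqref{HUlim} and Lemma \ref{average}, the upper limit of the integral in \eqref{last} is at most $\kappa T$.

For the converse, let $U=[\tau]_\alpha$. Then
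\[
I(Y^A;Y^B)\ge I(Y^A,U;Y^B)-H(U|Y^A)\ge H(U)-H(U|Y^B)-H(U|Y^A).
\]
Under Assumption \ref{nondeg}, Proposition \ref{lower}, \eqref{HUlim} and Lemma \ref{average} show that the lower limit of the integral is at least $\kappa T$. It remains to let $T\to\infty$ in \eqref{last}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgene}]
Assumption \ref{ass} holds with $w_i=\varepsilon^i$ and $\varepsilon$ small. It is enough to argue along a subsequence for which $\pi^N\Rightarrow m$. The PDMP enters $(0,\infty)^d\times K$ as soon as the promoter has been active for a positive time, which happens almost surely, and it never leaves this set. Since $m$ is invariant, it gives this set full mass. Also $\bar q_N\to\sum_e\int q_e(x)\,m(dx,e^-)>0$.

Both switches have weight $\infty$ for $C_0$ and weight $1$ for $C_1$. For $n\ge2$, the fluxes of $C_n$ do not depend on $\theta$, and
\[
(\cL_1-\cL_0)\cL_\theta^{\,n-2}(a_nx_{n-1})=a_1a_2\cdots a_n\ne0 .
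\]
By \eqref{deriv} the weight is not $0$, so it is $1/2$. In all cases the conditions of Assumption \ref{nondeg} hold at every point, and Theorem \ref{thmB} applies.
\end{proof}

\section{Reduction of the information rate to a finite horizon}\label{s5}

\begin{proof}[Proof of Theorem \ref{thmblock}]
We fix $N$ and consider the stationary process. In this proof, $z_k$ and $S_k$ stand for $z_{kT}$ and $S_{kT}$. For $O\in\{A,B,AB\}$, let $y_k$ be the path of the increments of $Y^O$ on $[kT,(k+1)T]$, and let $y_{<k}=(y_0,\dots,y_{k-1})$. The notations $y_{\le k}$ and $S_{\le k}$ are similar.

Let $\P^O_z$ and $\Pi^O$ be the laws of $Y^O$ on $[0,T]$ under $\P_z$ and $\Pi$. By \eqref{poly} and Lemma \ref{tails},
\[
\mathsf D^O=\int D(\P^O_z\|\Pi^O)\,d\pi^N<\infty .
\]
Given the whole past up to time $kT$, the law of $y_k$ is $\P^O_{z_k}$. Identity \eqref{id1}, conditionally on $y_{<k}$, thus gives
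\[
\mathsf D^O=I(z_k;y_k\,|\,y_{<k})+\E\,D(P_{y_k|y_{<k}}\|\Pi^O).
\]
Summing over $k<n$ and using the chain rule, we get
\[
D\big(P_{y_{<n}}\,\|\,(\Pi^O)^{\otimes n}\big)=n\,\mathsf D^O-\mathsf d^O_n,\qquad\mathsf d_n^O=\sum_{k<n}I(z_k;y_k\,|\,y_{<k})\ge0.
\]
Since $\Pi^{AB}=\Pi^A\otimes\Pi^B$, two applications of \eqref{id2} yield
\begin{equation}\label{blocks}
I\big(Y^A_{[0,nT]};Y^B_{[0,nT]}\big)=n\int I^N_T\,d\pi^N+\mathsf d_n^A+\mathsf d^B_n-\mathsf d_n^{AB}.
\end{equation}

We now estimate $\mathsf d_n^O$. We have
\begin{equation}\label{split}
I(z_k;y_k\,|\,y_{<k})\le I(S_{\le k};y_k\,|\,y_{<k})+I(z_k;y_k\,|\,y_{<k},S_{\le k}).
\end{equation}
Apply \eqref{id1} conditionally on $(y_{<k},S_{\le k})$, with the reference law $P_{y_k|S_k}$. It shows that the second term of \eqref{split} is at most
\[
\E\,D(\P^O_{z_k}\|P_{y_k|S_k})=I(z_0;y_0\,|\,S_0).
\]
The first term telescopes. With $u_k=H(S_{\le k}\,|\,y_{<k})<\infty$,
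\[
I(S_{\le k};y_k\,|\,y_{<k})=u_k-u_{k+1}+H(S_{k+1}\,|\,S_{\le k},y_{\le k})\le u_k-u_{k+1}+H(S_1\,|\,S_0,y_0).
\]
As $u_0\le H(\pi^N)$ and $u_n\ge0$, we obtain
\[
\mathsf d^O_n\le H(\pi^N)+n\big[I(z_0;y_0\,|\,S_0)+H(S_1\,|\,S_0,y_0)\big].
\]
Because $S_0$ is a function of $z_0$, the bracket equals $I(z_0;y_0,S_1\,|\,S_0)+H(S_1\,|\,z_0,y_0)$. Because $y_0$ is a function of $Y$,
\[
I(z_0;y_0,S_1\,|\,S_0)\le I(z_0;Y\,|\,S_0)+H(S_1\,|\,S_0,Y).
\]
Finally $H(S_1|z_0,Y^{AB})\le H(S_1|z_0,Y^A)$. For each of the three observers we have thus shown
\[
0\le\mathsf d^O_n\le H(\pi^N)+n\,\varepsilon^N_T(\sigma).
\]

We insert this in \eqref{blocks}. The mutual information is non decreasing in the horizon. Hence the upper and lower limits in \eqref{rate} both lie within $2\varepsilon^N_T(\sigma)/T$ of $T^{-1}\int I^N_T\,d\pi^N$. Taking for $\sigma$ the identity, we see that they differ by at most $4H(\pi^N)/T$ for every $T$. They are therefore equal, and the theorem follows.
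\end{proof}

\begin{thebibliography}{CDMR12}

\bibitem[Bir62]{Bir62} J.~J. Birch. Approximations for the entropy for functions of Markov chains. \emph{Ann. Math. Statist.}, 33:930--938, 1962.

\bibitem[CB90]{CB90} B.~S. Clarke and A.~R. Barron. Information-theoretic asymptotics of Bayes methods. \emph{IEEE Trans. Inform. Theory}, 36:453--471, 1990.

\bibitem[CDMR12]{CDMR12} A.~Crudu, A.~Debussche, A.~Muller and O.~Radulescu. Convergence of stochastic gene networks to hybrid piecewise deterministic processes. \emph{Ann. Appl. Probab.}, 22:1822--1859, 2012.

\bibitem[Dav93]{Dav93} M.~H.~A. Davis. \emph{Markov Models and Optimization}. Chapman and Hall, 1993.

\bibitem[DE97]{DE97} P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem[DN20]{DN20} A.~Debussche and M.~J. Nguepedja Nankep. A piecewise deterministic limit for a multiscale stochastic spatial gene network. arXiv preprint, 2020.

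\bibitem[DZ19]{DZ19} L.~Duso and C.~Zechner. Path mutual information for a class of biochemical reaction networks. In \emph{IEEE 58th Conference on Decision and Control}, 6610--6615, 2019.

\bibitem[EK86]{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[GEK24]{GEK24} M.~Gehri, N.~Engelmann and H.~Koeppl. Mutual information of a class of Poisson-type channels using Markov renewal theory. arXiv:2403.15221, 2024.

\bibitem[HS16]{HS16} D.~Hartich and U.~Seifert. Optimal inference strategies and their implications for the linear noise approximation. arXiv:1605.03916, 2016.

\bibitem[Jac75]{Jac75} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete}, 31:235--253, 1975.

\bibitem[Kur71]{Kur71} T.~G. Kurtz. Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. \emph{J. Appl. Probab.}, 8:344--356, 1971.

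\bibitem[Kut98]{Kut98} Yu.~A. Kutoyants. \emph{Statistical Inference for Spatial Poisson Processes}. Springer, 1998.

\bibitem[LS01]{LS01} R.~S. Liptser and A.~N. Shiryaev. \emph{Statistics of Random Processes I, II}. Second edition, Springer, 2001.

\bibitem[MTR+25]{MTR25} A.-L. Moor, A.~Tjalma, M.~Reinhardt, P.~R. ten Wolde and C.~Zechner. State- versus reaction-based information processing in biochemical networks. arXiv:2505.13373, 2025.

\bibitem[MZ23]{MZ23} A.-L. Moor and C.~Zechner. Dynamic information transfer in stochastic biochemical networks. \emph{Phys. Rev. Research}, 5:013032, 2023.

\bibitem[RTM+25]{RTM25} M.~Reinhardt, A.~J. Tjalma, A.-L. Moor, C.~Zechner and P.~R. ten Wolde. Mutual information rate: linear noise approximation and exact computation. arXiv:2508.21220, 2025.

\bibitem[RTW23]{RTW23} M.~Reinhardt, G.~Tka\v cik and P.~R. ten Wolde. Path weight sampling: exact Monte Carlo computation of the mutual information between stochastic trajectories. \emph{Phys. Rev. X}, 13:041017, 2023.

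\bibitem[SGK20]{SGK20} M.~Sinzger, M.~Gehri and H.~Koeppl. Poisson channel with binary Markov input and average sojourn time constraint. In \emph{IEEE International Symposium on Information Theory}, 2873--2878, 2020.

\bibitem[TW09]{TW09} F.~Tostevin and P.~R. ten Wolde. Mutual information between input and output trajectories of biochemical networks. \emph{Phys. Rev. Lett.}, 102:218101, 2009.

\bibitem[TW25]{TW25} G.~Tka\v cik and P.~R. ten Wolde. Information processing in biochemical networks. \emph{Annu. Rev. Biophys.}, 54:249--274, 2025.

\end{thebibliography}

\end{document}
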